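\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{corone}{Corollary 1}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\mathbf n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Positive solutions are $\sigma$-moderate]{An elementary proof that the positive solutions of $-\Delta u+u^q=0$ are $\sigma$-moderate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded $C^2$ domain and let $q>1$. Marcus, completing work of Marcus--V\'eron, Mselati and Dynkin, proved that every positive solution of $-\Delta u+u^q=0$ in $\Omega$ is an increasing limit of solutions that have harmonic majorants. We give a short proof, the same for all $q>1$. It uses no capacities, boundary traces, fine topology, Martin boundary or probability. An integration by parts and H\"older's inequality show that a solution is at most a constant times the supremum of the moderate solutions below it. The comparison principle then removes the constant.
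\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded $C^2$ domain in $\R^N$, $N\ge2$. We consider the equation
\begin{equation}\label{eq}
-\Delta u+u^q=0\quad\text{in }\Omega,\qquad q>1.
\end{equation}
All solutions in this paper are non-negative. A distributional solution in $L^q_{\rm loc}(\Omega)$ is subharmonic, hence locally bounded and of class $C^2$. It is either identically zero, or positive and smooth.

A solution is \emph{moderate} if it has a harmonic majorant in $\Omega$. By the Riesz decomposition this is equivalent to the integrability of $u$ and of $u^q\dist(\cdot,\partial\Omega)$. A solution is \emph{$\sigma$-moderate} if some increasing sequence of moderate solutions converges to it.

The second notion arose in the classification of solutions by their boundary behavior. For $q<q_c:=(N+1)/(N-1)$ the classification was carried out by Marcus and V\'eron \cite{MVsub}, and it shows that all solutions are $\sigma$-moderate. For $q\le2$, Dynkin and Kuznetsov \cite{DK} classified the $\sigma$-moderate solutions by a probabilistic `fine trace' and asked whether there are any other solutions. Marcus and V\'eron \cite{MVfine} later defined an analytic `precise trace', based on the Bessel capacity $C_{2/q,q'}$, and proved the following.

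\begin{thmA}
Let $q\ge q_c$. Every solution of \eqref{eq} has a precise trace, and exactly one $\sigma$-moderate solution has this same trace.
\end{thmA}

They had already obtained, from two-sided capacitary estimates \cite{MVcap}, an answer to the question for an important family of solutions.

\begin{thmB}
Let $q\ge q_c$ and let $K\subset\partial\Omega$ be compact. The largest solution of \eqref{eq} that vanishes on $\partial\Omega\setminus K$ is $\sigma$-moderate.
\end{thmB}

For arbitrary solutions the question was settled in smooth domains by Mselati \cite{Ms} when $q=2$ and by Dynkin \cite{Dy} when $q\le2$, using the Brownian snake and superdiffusions respectively. Marcus \cite{M} then treated all $q\ge q_c$ analytically. The outcome is the theorem that we reprove here.

\begin{thmone}
Let $q>1$. All positive solutions of \eqref{eq} are $\sigma$-moderate.
\end{thmone}

As in \cite{M}, Theorems A and 1 together give:

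\begin{corone}
For $q\ge q_c$, a solution of \eqref{eq} is determined by its precise trace.
\end{corone}

The work closest to ours is \cite{M}. There a solution $u$ is regarded as a positive solution of the linear equation $-\Delta u+Vu=0$, with $V=u^{q-1}$, and is represented by a boundary measure $\mu$ through Ancona's description of the Martin boundary \cite{An}. The characterization of removable boundary sets shows that $\mu$ does not charge sets of capacity zero, and the Fatou--Doob--Na\"{\i}m theorem then produces a positive moderate solution below $u$. Theorem B and the theory behind Theorem A complete the argument. This method was adapted to the heat equation by Gkikas and V\'eron \cite{GV}, and part of it was extended to Lipschitz domains and other nonlinearities by Ancona and Marcus \cite{AM}.

We take from \cite{M} the linearization and the measure $\mu$, but none of the results just listed. In particular Theorem B is obtained here as a special case. We work in subdomains $D\Subset\Omega$, where $\mu$ is given by Green's formula. The new point is an estimate for the harmonic function $h$ that has the same boundary measure $\mu$, relative to a reference point $x_0$:
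\begin{equation}\label{key}
h(x_0)=u(x_0),\qquad \int_D G(x_0,y)\,h(y)^q\,dy\le C\,u(x_0).
\end{equation}
Here $G$ is the Green function of $-\Delta$ in $D$, and $C$ does not depend on $u$, on $x_0$, or on the member $D$ of a fixed exhaustion of $\Omega$.

The proof has three parts.

\smallskip
(a) A linear estimate (Section 3), which gives \eqref{key} when $V=u^{q-1}$. It rests on one integration by parts and Schur's test.

\smallskip
(b) The inequality $u\le Cu^*$, where $u^*$ is the supremum of the moderate solutions below $u$ (Lemma \ref{l:comparable}). This follows from \eqref{key} by compactness.

\smallskip
(c) The equality $u=u^*$. This follows by applying (b) to the least solution above $u-u^*$.

\smallskip
Several of the devices are known. A bound like \eqref{key} is the usual way to estimate a solution from below; see \cite{Ms,Dy,MVcap}. Part (b) was suggested by Lyons' comparison of percolation probabilities with capacity on trees \cite{Ly}. Proving equality up to a constant and then using convexity is the strategy of \cite{MVcap}, and the sums and differences of solutions in (c) are those of \cite{DK,MVfine}. Lemma \ref{l:holder} is the logarithmic convexity of the Green function in the potential; cf.\ \cite{Pi}. The integration by parts in Lemma \ref{l:flux} is a variant of Moser's logarithmic estimate \cite{Mo}, applied to the quotient of a solution and a Green function, which is also the basic object in \cite{DFP}.

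\section{Preliminaries: the linear equation $-\Delta u+Vu=0$}

Fix a small $\beta_0>0$ and put
\[
D_n=\{x\in\Omega:\ \dist(x,\partial\Omega)>\beta_0/n\},\qquad n\ge1 .
\]
These are $C^2$ domains which increase to $\Omega$. At each boundary point they have interior and exterior tangent balls of a radius $R$ independent of $n$.

In this section and the next, $D$ is any one of the $D_n$, $\mathbf n$ is its outer normal, and $\rho(x)=\dist(x,\partial D)$. We write $G$ and $P$ for the Green function and the Poisson kernel of $-\Delta$ in $D$. The following classical estimates hold with $C=C(\Omega)$.

\smallskip
(L1) For $x,y\in D$ and $z\in\partial D$,
\[
G(x,y)\le C\,\frac{\rho(x)\rho(y)}{|x-y|^N},\qquad
\frac1C\,\frac{\rho(x)}{|x-z|^N}\le P(x,z)\le C\,\frac{\rho(x)}{|x-z|^N}.
\]

(L2) Any $x,y\in D$ are joined by a curve $\Gamma\subset D$ with
\[
\int_\Gamma\frac{d\ell}{\rho}\le C+C\log\frac{(|x-y|+\rho(y))^2}{\rho(x)\rho(y)} .
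\]

See \cite{Wi,Zh,CZ} for (L1), and \cite{GO} for the Harnack chain property (L2).

\smallskip\noindent\emph{Remark.} The constants are independent of $n$ because the usual proofs involve only $N$, $R$ and the diameter. The curve in (L2) is obtained by moving $x$ and $y$ inward along normals and joining the end points. The upper bounds in (L1) come from barriers attached to exterior tangent balls, and the lower bound from Harnack's inequality and Hopf's barrier in interior tangent balls.

\smallskip
For $V\ge0$ smooth on $\bar D$, put $L^V=-\Delta+V$ and let $G^V$ be its Green function in $D$. We need two standard facts of linear elliptic theory; see \cite{GT,CZ}.

\smallskip
(L3) For $x_0\in D$, the function $G^V(x_0,\cdot)$ belongs to $C^1(\bar D\setminus\{x_0\})$ and vanishes on $\partial D$. We have $0<G^V\le G$, and $G^V(x_0,x)/G(x_0,x)\to1$ as $x\to x_0$. For $w\in C^2(\bar D)$,
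\begin{equation}\label{green}
w(x_0)=\int_D G^V(x_0,\cdot)\,L^Vw\,dx-\int_{\partial D}w\,\dn G^V(x_0,\cdot)\,dS .
\end{equation}

(L4) If $w>0$, $L^Vw=0$ and $V\le\Lambda\delta^{-2}$ in a ball of center $x$ and radius $\delta$, then $|\nabla w(x)|\le C(N,\Lambda)\,w(x)/\delta$. This is the interior gradient estimate combined with Harnack's inequality.

\begin{lemma}\label{l:holder}
Let $g=G(x_0,\cdot)$ and $\phi=G^V(x_0,\cdot)$. Then $g^{1-q}\phi^q\le G^{qV}(x_0,\cdot)$.
\end{lemma}

\begin{proof}
Put $\theta=\phi/g\le1$ and $\psi=g\theta^q$. In $D\setminus\{x_0\}$ the function $g$ is harmonic, so
\[
\Delta\psi=q\theta^{q-1}\Delta\phi+q(q-1)g\theta^{q-2}|\nabla\theta|^2\ge qV\psi .
\]
Moreover $\psi$ tends to $0$ at $\partial D$, and $\psi/G^{qV}(x_0,\cdot)$ tends to $1$ at $x_0$. By the maximum principle, $\psi\le(1+\delta)G^{qV}(x_0,\cdot)$ for every $\delta>0$.
\end{proof}

\section{The boundary measure of a positive solution of $L^Vu=0$}

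Throughout this section $V$ is smooth on $\bar D$, $u\in C^2(\bar D)$, and
\[
0\le V\le\Lambda\rho^{-2},\qquad L^Vu=0\ \text{ in }D,\qquad u>0\ \text{ on }\bar D .
\]
Constants $C$ depend only on $\Omega$, $q$ and $\Lambda$. Fix any point of $D$, take it as the origin, and put
\[
r=\rho(0),\quad B=\{|x|<r/2\},\quad D'=D\setminus B,\quad g=G(0,\cdot),\quad \phi=G^V(0,\cdot).
\]
Define a function $f$ and a measure $\mu$ on $\partial D$, and a harmonic function $h$ in $D$, by
\begin{equation}\label{def}
f=u\,\frac{\dn\phi}{\dn g},\qquad d\mu=-u\,\dn\phi\,dS,\qquad h(y)=\int_{\partial D}P(y,z)f(z)\,dS .
\end{equation}
Since $-\dn g=P(0,\cdot)>0$, the function $f$ is continuous and $d\mu=P(0,\cdot)f\,dS$. From $0<\phi\le g$ and \eqref{green} we get
\begin{equation}\label{mass}
0\le f\le u,\qquad h(0)=\mu(\partial D)=u(0).
\end{equation}

We shall bound $h$ by an average of the function
\[
F=\frac{u\phi}{\gamma},\qquad\text{where}\quad \gamma(x)=\frac{r\rho(x)}{|x|^N}.
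\]
Note that $g\le C\gamma$ by (L1). For $x,y\in D'$ we abbreviate
\[
a=\rho(x),\quad b=\rho(y),\quad d=|x-y|+b,\quad m=\min(|x|,d),\quad m'=\min(|y|,d).
\]
As $\rho$ is $1$-Lipschitz and $|x|,|y|\ge r/2$,
\begin{equation}\label{geom}
a\le d,\qquad b\le d,\qquad a\le3m,\qquad b\le3m' .
\end{equation}
Finally define $\eps\in(0,\frac12)$ by $1/q=1-2\eps$, and put
\[
\kappa(x,y)=a^{\eps}\,b^{2-3\eps}\,d^{2\eps-N}\,m^{-2}.
\]

\begin{lemma}\label{l:flux}
For every $y\in D'$,
\[
\rho(y)^{1/q}h(y)\le C\int_{D'}\kappa(x,y)\,\rho(x)^{1/q}F(x)\,dx .
\]
\end{lemma}

\begin{proof}
Fix $y$ and put
\[
\zeta(x)=\Big(\frac{(|x|-r/2)_+}{d}\Big)^{N/2},\qquad
s(x)=\log\frac{u(x)}{\phi(x)}-\log\frac{u(y)}{\phi(y)} .
\]
The function $\zeta$ is Lipschitz on $\bar D$, vanishes in $B$, and satisfies
\begin{equation}\label{gradzeta}
|\nabla\zeta|^2\le N^2|x|^Nd^{-N}m^{-2}\quad\text{a.e.\ in }D'.
\end{equation}
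For $z\in\partial D$ we have $|z|\ge r$ and $|z-y|\ge b$, so $\zeta(z)^2\ge4^{-N}|z|^N|z-y|^{-N}$. Hence, by (L1),
\begin{equation}\label{hzeta}
h(y)=\int_{\partial D}\frac{P(y,z)}{P(0,z)}\,d\mu(z)\le C\,\frac br\int_{\partial D}\zeta^2\,d\mu .
\end{equation}

To estimate the last integral consider the vector field
\[
J=\phi\nabla u-u\nabla\phi=u\phi\,\nabla s .
\]
It is divergence free in $D\setminus\{0\}$, and $J\cdot\mathbf n\,dS=d\mu$ on $\partial D$. Let $A=\pi-\arctan s$. Since $s\to+\infty$ at $\partial D$, the field $\zeta^2AJ$ extends continuously to $\bar D$ and equals $\frac\pi2\zeta^2J$ on $\partial D$. It is locally Lipschitz in $D$, and completing the square gives
\[
\dv(\zeta^2AJ)=u\phi\Big(2A\zeta\,\nabla\zeta\cdot\nabla s-\frac{\zeta^2|\nabla s|^2}{1+s^2}\Big)
\le u\phi\,A^2(1+s^2)|\nabla\zeta|^2 .
\]
Apply the divergence theorem in $\{\rho>\delta\}$ and let $\delta\to0$. As $A$ is bounded, we obtain
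\begin{equation}\label{cacc}
\int_{\partial D}\zeta^2\,d\mu\le C\int_{D'}u\phi\,(1+s^2)|\nabla\zeta|^2\,dx .
\end{equation}

It remains to bound $s$. For $x\in D'$, the ball of center $x$ and radius $\rho(x)/4$ lies in $D\setminus\{0\}$. So (L4), applied to $u$ and to $\phi$, gives $|\nabla s|\le C/\rho$ in $D'$. Join $x$ to $y$ by a curve as in (L2). If it enters $B$, replace the part between its first and last points on $\partial B$ by a shortest arc of $\partial B$. This adds at most $\pi$ to $\int d\ell/\rho$. Since $s(y)=0$, it follows that $|s(x)|\le C+C\log\big(d^2/(ab)\big)$, and therefore
\begin{equation}\label{sbound}
1+s(x)^2\le C\Big(\frac{d^2}{ab}\Big)^{\eps}.
\end{equation}

Combining \eqref{gradzeta}--\eqref{sbound} with $u\phi=ra|x|^{-N}F$, we find
\[
h(y)\le C\int_{D'}(ab)^{1-\eps}d^{2\eps-N}m^{-2}F(x)\,dx .
\]
This is the assertion, because $(ab)^{1-\eps}(b/a)^{1/q}=a^\eps b^{2-3\eps}$.
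\end{proof}

\begin{lemma}\label{l:schur}
For all $y\in D'$ and all $x\in D'$, respectively,
\[
\int_{D'}\kappa(x,y)\,dx\le C,\qquad \int_{D'}\kappa(x,y)\,\frac{|x|^N}{|y|^N}\,dy\le C .
\]
\end{lemma}

\begin{proof}
Let $0<\alpha<N<\alpha+\beta$, $p\in\R^N$ and $t>0$. Treating separately the sets $|\xi|\le|\xi-p|$ and $|\xi|>|\xi-p|$, we see that
\begin{equation}\label{int}
\begin{aligned}
\int_{\R^N}\frac{d\xi}{\min(|\xi|,|\xi-p|)^{\alpha}\,(|\xi-p|+t)^{\beta}}
&\le2\int_{\R^N}\frac{d\xi}{|\xi|^\alpha(|\xi|+t)^\beta}\\
&=C(N,\alpha,\beta)\,t^{N-\alpha-\beta}.
\end{aligned}
\end{equation}

Since $a\le3m$, we have $\kappa\le Cb^{2-3\eps}m^{\eps-2}d^{2\eps-N}$. The first bound follows from \eqref{int} with $\alpha=2-\eps$, $\beta=N-2\eps$, $p=y$, $t=b$.

For the second let $M=\max(|y|,d)=|y|d/m'$. Since $|x|\le2M$ and $d\le M$,
\[
|x|^Nm^{-2}=\max\big(|x|^{N-2},\,|x|^Nd^{-2}\big)\le(2M)^Nd^{-2}.
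\]
Together with $b\le3m'$ this gives
\[
\kappa\,\frac{|x|^N}{|y|^N}\le C\,\frac{a^\eps b^{2-3\eps}}{(m')^{N}d^{2-2\eps}}
\le C\,\frac{a^\eps}{(m')^{N-2+3\eps}\,d^{2-2\eps}} .
\]
By \eqref{geom}, $2d\ge|x-y|+a$. Now apply \eqref{int} with $\alpha=N-2+3\eps$, $\beta=2-2\eps$, $p=x$, $t=a$.
\end{proof}

\begin{proposition}\label{p:energy}
The harmonic function $h$ defined in \eqref{def} satisfies
\[
\int_Dg\,h^q\,dy\le Cr^2u(0)^q+C\int_DG^{qV}(0,x)\,u^q\,dx .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:flux}, H\"older's inequality and the first bound of Lemma \ref{l:schur},
\[
\rho(y)h(y)^q\le C\int_{D'}\kappa(x,y)\,\rho(x)F(x)^q\,dx,\qquad y\in D'.
\]
Multiply by $r|y|^{-N}$, integrate over $D'$, and use the second bound of Lemma \ref{l:schur}. This yields
\[
\int_{D'}\gamma\,h^q\,dy\le C\int_{D'}\gamma\,F^q\,dx=C\int_{D'}\gamma^{1-q}\phi^q\,u^q\,dx .
\]
Since $g\le C\gamma$, we may replace $\gamma$ by $g$ in the first and last integrals. Lemma \ref{l:holder} then gives $\int_{D'}gh^q\le C\int_DG^{qV}(0,\cdot)u^q$.

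In $B$ we have $h\le Ch(0)=Cu(0)$ by Harnack's inequality. On $\partial B$ we have $g\le Cr^{2-N}$, so in $B$ the function $g$ exceeds the Green function of $B$ with pole $0$ by at most $Cr^{2-N}$. Hence $\int_Bg\le Cr^2$, and $\int_Bgh^q\le Cr^2u(0)^q$.
\end{proof}

\section{Preliminaries: the nonlinear equation $-\Delta u+u^q=0$}

We use two standard facts about the nonlinear equation; see \cite{MVbook}.

\smallskip
(N1) For every continuous $f\ge0$ on $\partial D_n$ there is a unique solution in $D_n$, continuous on $\bar D_n$, with boundary values $f$. We denote it by $S_nf$. If $w\in C^2(D_n)\cap C(\bar D_n)$ is a non-negative supersolution and $w\ge f$ on $\partial D_n$, then $w\ge S_nf$. For subsolutions the inequalities are reversed.

\smallskip
(N2) (Keller \cite{Ke}, Osserman \cite{Os}.) There is $\Lambda=\Lambda(N,q)$ such that every solution $u$ in a bounded domain $O$ satisfies $u^{q-1}\le\Lambda\dist(\cdot,\partial O)^{-2}$.

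\smallskip
By (N2) and interior estimates, if $v_n$ is a solution in $D_n$ for each large $n$, then a subsequence converges locally uniformly to a solution in $\Omega$.

For a function $w$ on $\Omega$ we write $S_nw$ for $S_n(w|_{\partial D_n})$. By (N1), $S_n$ preserves order and $S_nw=w$ for solutions. If $w$ is a subsolution, then $S_nw\ge w$, and so $S_nw$ increases with $n$. If $w$ is a supersolution, for example a sum of two solutions, then $S_nw\le w$ and $S_nw$ decreases with $n$. In both cases the limit is a solution.

\begin{lemma}\label{l:concave}
Let $f_1,f_2,f_3$ be continuous on $\partial D_n$, with $0\le f_1\le f_2$ and $f_3\ge0$. Then
\[
S_n(f_2+f_3)-S_n(f_1+f_3)\le S_nf_2-S_nf_1 .
\]
\end{lemma}

\begin{proof}
Put $v_1=S_nf_1$, $v_2=S_nf_2$ and $v_3=S_n(f_1+f_3)$. As $v_2,v_3\ge v_1$, convexity gives $(v_2+v_3-v_1)^q\ge v_2^q+v_3^q-v_1^q$. Thus $v_2+v_3-v_1$ is a supersolution with boundary values $f_2+f_3$, and (N1) applies.
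\end{proof}

For a solution $u$ of \eqref{eq} let $\mathcal M(u)$ be the set of moderate solutions $v\le u$, including $v=0$, and put
\[
u^*=\sup\{v:\ v\in\mathcal M(u)\}.
\]

\begin{lemma}\label{l:star}
The function $u^*$ is a $\sigma$-moderate solution.
\end{lemma}

\begin{proof}
If $v,v'\in\mathcal M(u)$, then $S_n\max(v,v')$ lies between $\max(v,v')$ and $\min(u,v+v')$. The limit of a subsequence is an element of $\mathcal M(u)$ above both $v$ and $v'$. Hence there is an increasing sequence in $\mathcal M(u)$ that converges to $u^*$ on a countable dense set. Its limit $\bar v\le u^*$ is a $\sigma$-moderate solution. Every $v\in\mathcal M(u)$ satisfies $v\le\bar v$ on the dense set, and so everywhere. Thus $\bar v=u^*$.
\end{proof}

\section{Positive solutions of $-\Delta u+u^q=0$ are $\sigma$-moderate}

By Lemma \ref{l:star}, Theorem 1 follows from the next statement.

\begin{theorem}\label{t:main}
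Every solution $u$ of \eqref{eq} satisfies $u=u^*$.
\end{theorem}

We first prove it up to a constant factor.

\begin{lemma}\label{l:comparable}
There is a positive integer $k=k(\Omega,q)$ such that $u\le k\,u^*$ for every solution $u$ of \eqref{eq}.
\end{lemma}

\begin{proof}
We may assume $u>0$. Take any point of $\Omega$ as the origin, and let $n$ be so large that $0\in D_n$. By (N2), Section 3 applies with $D=D_n$ and $V=u^{q-1}$. Let $f_n$ and $h_n$ be the functions defined in \eqref{def}.

We have $L^{qV}u=(q-1)u^q$. Formula \eqref{green} for the potential $qV$, in which the boundary contribution is non-negative, therefore gives
\[
(q-1)\int_{D_n}G^{qV}(0,x)\,u^q\,dx\le u(0).
\]
Also $r^2u(0)^q\le\Lambda u(0)$ by (N2). So Proposition \ref{p:energy} yields \eqref{key}:
\[
\int_{D_n}G(0,y)\,h_n^q\,dy\le C_0\,u(0),\qquad C_0=C_0(\Omega,q).
\]

Fix $\lambda\in(0,1]$ with $C_0\lambda^{q-1}\le\frac12$ and put $v_n=S_n(\lambda f_n)$. By \eqref{mass} and (N1), $v_n\le u$ and $v_n\le\lambda h_n$. Consequently
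\[
v_n(0)=\lambda h_n(0)-\int_{D_n}G(0,y)\,v_n^q\,dy\ge(\lambda-C_0\lambda^q)\,u(0)\ge\frac\lambda2\,u(0).
\]
The $h_n$ are positive harmonic functions with $h_n(0)=u(0)$. By Harnack's inequality and (N2), along a subsequence $h_n$ converges to a harmonic function $h$ in $\Omega$ and $v_n$ converges to a solution $v\le\min(u,\lambda h)$. Thus $v\in\mathcal M(u)$ and $u^*(0)\ge v(0)\ge\frac\lambda2u(0)$. Since the origin was arbitrary, any integer $k\ge2/\lambda$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $w=u-u^*\ge0$. Since $\Delta w=u^q-(u^*)^q\ge w^q$, the function $w$ is a subsolution, and $S_nw$ increases to a solution $U\ge w$. We claim that
\begin{equation}\label{absorb}
\limsup_{n\to\infty}S_n(u^*+U^*)\le u^*\quad\text{in }\Omega .
\end{equation}

Let $v\in\mathcal M(u)$ and $v'\in\mathcal M(U)$. The sequence $S_n(v+v')$ decreases to a solution $\bar v\le v+v'$, which is therefore moderate. Since $S_n(u^*+w)=u$, Lemma \ref{l:concave} gives
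\[
S_n(v+v')\le S_n(u^*+U)\le u+(U-S_nw),
\]
and the right side tends to $u$. Hence $\bar v\in\mathcal M(u)$, so $\bar v\le u^*$. Two more applications of Lemma \ref{l:concave} give
\[
S_n(u^*+U^*)\le S_n(v+v')+(u^*-v)+(U^*-v').
\]
Thus the left side of \eqref{absorb} is at most $u^*+(u^*-v)+(U^*-v')$. Taking at each point the infimum over $v$ and $v'$ proves \eqref{absorb}.

Now apply Lemma \ref{l:comparable} to $U$. It gives $u=u^*+w\le u^*+kU^*$. By a telescoping sum and Lemma \ref{l:concave}, with $f_1=u^*$, $f_2=u^*+U^*$ and $f_3=jU^*$, we obtain in $D_n$
\[
\begin{aligned}
u-u^*&\le S_n(u^*+kU^*)-S_nu^*\\
&=\sum_{j=0}^{k-1}\big[S_n(u^*+(j+1)U^*)-S_n(u^*+jU^*)\big]\\
&\le k\,\big[S_n(u^*+U^*)-u^*\big].
\end{aligned}
\]
Letting $n\to\infty$ and using \eqref{absorb}, we conclude that $u=u^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Ancona A., \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. \textbf{125} (1987), 495--536.

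\bibitem{AM} Ancona A. and Marcus M., \emph{Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations}, J. Math. Pures Appl. \textbf{104} (2015), 587--618; arXiv:1309.2810.

\bibitem{CZ} Chung K. L. and Zhao Z., \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{DFP} Devyver B., Fraas M. and Pinchover Y., \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489.

\bibitem{Dy} Dynkin E. B., \emph{Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations}, Amer. Math. Soc., 2004.

\bibitem{DK} Dynkin E. B. and Kuznetsov S. E., \emph{Fine topology and fine trace on the boundary associated with a class of semilinear differential equations}, Comm. Pure Appl. Math. \textbf{51} (1998), 897--936.

\bibitem{GO} Gehring F. W. and Osgood B. G., \emph{Uniform domains and the quasi-hyperbolic metric}, J. Anal. Math. \textbf{36} (1979), 50--74.

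\bibitem{GT} Gilbarg D. and Trudinger N. S., \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GV} Gkikas K. and V\'eron L., \emph{Classification of positive solutions of heat equation with supercritical absorption}, arXiv:1308.1361.

\bibitem{Ke} Keller J. B., \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem{Ly} Lyons R., \emph{Random walks, capacity and percolation on trees}, Ann. Probab. \textbf{20} (1992), 2043--2088.

\bibitem{M} Marcus M., \emph{Complete classification of the positive solutions of $-\Delta u+u^q=0$}, J. Anal. Math. \textbf{117} (2012), 187--220; arXiv:1009.3872.

\bibitem{MVsub} Marcus M. and V\'eron L., \emph{The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Rational Mech. Anal. \textbf{144} (1998), 201--231.

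\bibitem{MVcap} Marcus M. and V\'eron L., \emph{Capacitary estimates of positive solutions of semilinear elliptic equations with absorption}, J. Eur. Math. Soc. \textbf{6} (2004), 483--527.

\bibitem{MVfine} Marcus M. and V\'eron L., \emph{The precise boundary trace of positive solutions of the equation $\Delta u=u^q$ in the supercritical case}, Contemp. Math. \textbf{446} (2007), 345--384.

\bibitem{MVbook} Marcus M. and V\'eron L., \emph{Nonlinear Second Order Elliptic Equations Involving Measures}, De Gruyter, 2014.

\bibitem{Mo} Moser J., \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{Ms} Mselati B., \emph{Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 798.

\bibitem{Os} Osserman R., \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

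\bibitem{Pi} Pinchover Y., \emph{On criticality and ground states of second order elliptic equations, II}, J. Differential Equations \textbf{87} (1990), 353--364.

\bibitem{Wi} Widman K.-O., \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. \textbf{21} (1967), 17--37.

\bibitem{Zh} Zhao Z., \emph{Green function for Schr\"odinger operator and conditioned Feynman--Kac gauge}, J. Math. Anal. Appl. \textbf{116} (1986), 309--334.

\end{thebibliography}
\end{document}
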